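# A short proof that Rota's basis conjecture holds asymptotically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pokrovskiy proved that any $n$ disjoint bases of a rank-$n$ matroid contain $n-o(n)$ disjoint rainbow independent sets of size $n-o(n)$. We give a short proof by one extremal choice and one double count. Beyond basic facts about matroids, it uses only Hall's theorem and Kőnig's edge-colouring theorem. It produces $n$ sets, each of size $n-O(\sqrt{n\log n})$.

## 1. Introduction

Throughout, $B_1,\dots,B_n$ are disjoint bases of a matroid of rank $n$, and logarithms are to base 2. An element $e\in B_c$ has *colour* $c(e)=c$. A subset of $B_1\cup\dots\cup B_n$ is *rainbow* if its elements have distinct colours. Rota's basis conjecture [6] asserts that there are $n$ disjoint rainbow bases.

Pokrovskiy [9] proved that there are $n-o(n)$ disjoint rainbow independent sets of size $n-o(n)$. We prove his theorem in the following stronger form.

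**Theorem 1.** *For every $n\ge1$ there are $n$ disjoint rainbow independent sets, each of size at least*
$$n-\sqrt{2n\log(8n)}-\log(2n).$$

**Previous work.** I know of three earlier proofs of Pokrovskiy's theorem.

- The original proof [9] has error term $O(n/\sqrt{\log n})$. It uses iterated reductions of a family, inequalities for an "excess" parameter, a branching recursive switching lemma, and a lexicographic optimisation with dummy elements.
- Montgomery and Sauermann [8] gave a proof along similar lines, which they describe as somewhat simpler (see their Lemma 3.1). With much further work, they found $(1-o(1))n$ disjoint rainbow bases, improving the $(1/2-o(1))n$ of [3]. They also found a cover by $(1+o(1))n$ rainbow bases.
- Arndt, Moseley, Pruhs, Swamy and Zlatin [1] proved a general theorem on two matroids. It gives a partition into $n+O(n^{4/5}\log^{1/5}n)$ rainbow independent sets, which implies Pokrovskiy's theorem. Their proof rests on the matroid intersection polytope and on the concentration theorem for swap rounding of Chekuri, Vondrák and Zenklusen [4].

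Kwan observed that Pokrovskiy's theorem already yields $n$ sets of size $n-o(n)$; see [8].

**What is new.** The main contribution is the proof in Section 3. It needs no recursive switching, probability, polyhedral theory or hierarchy of constants. To my knowledge, the error term in Theorem 1 is also new. Section 4, which is not needed for Theorem 1, uses the same method to improve the covering bound of [1] in Rota's setting.

The graph $H$ below is Pokrovskiy's availability graph. Sequences of exchanges were applied to this problem in [3]. The shortest-route argument in Step 1 is the standard one from matroid partitioning, which goes back to Edmonds [5]. The new ideas are to minimise the sum of the squared degrees on *both* sides of $H$, and to use an edge-colouring of $H$ to arrange single exchanges into routes whose ends can be counted.

## 2. Two standard facts

We write $T+e-x$ for $(T\cup\{e\})\setminus\{x\}$. The symbol $*$ stands for "nothing", so $T+e-*=T+e$. Recall that if $T$ is independent and $T+e$ is dependent, then $T+e$ contains a unique circuit, and $T+e-x$ is independent exactly when $x$ lies in that circuit.

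**Fact A** (Kőnig [7]). *The edges of a bipartite graph of maximum degree at most $\Delta$ can be labelled with $1,\dots,\Delta$ so that edges sharing a vertex have different labels.*

The second fact is a form of Brualdi's exchange theorem [2], also used in [3, 8]. We include its proof.

**Fact B.** *Let $B$ be a basis and $T$ an independent set disjoint from $B$. There is a map $\varphi:B\to T\cup\{*\}$, taking each value in $T$ exactly once, such that $T+e-\varphi(e)$ is independent for all $e\in B$.*

*Proof.* Extend $T$ to a basis $T\cup A$ with $A\subseteq B$, and put $\varphi=*$ on $A$. Join $e\in B\setminus A$ to $x\in T$ if $x$ lies in the circuit of $(T\cup A)+e$. For $X\subseteq T$, the span of $(T\cup A)\setminus X$ has rank $n-|X|$. So it misses at least $|X|$ elements of $B$, and each of these has a neighbour in $X$. Since $|B\setminus A|=|T|$, Hall's theorem gives a perfect matching, which defines $\varphi$ on $B\setminus A$. ∎

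## 3. Proof of Theorem 1

A *packing* is a sequence $T_1,\dots,T_n$ of disjoint, possibly empty, rainbow independent sets. We call their indices *columns*. An element lying in no $T_i$ is *unused*.

Given a packing, let $H$ be the bipartite graph between the $n$ colours and the $n$ columns in which $ci$ is an edge when $T_i$ has no element of colour $c$. The degrees of a column $i$ and a colour $c$ are
$$d(i)=n-|T_i|,\qquad d(c)=\text{the number of unused elements of }B_c.$$

**Fix a packing that minimises $\sum_v d(v)^2$**, where the sum is over all $2n$ vertices of $H$. Let $\Delta$ be the maximum degree of $H$. It suffices to show that $\Delta\le\sqrt{2n\log(8n)}+\log(2n)$.

### Step 1. What minimality gives

A *move* is a triple $(e,i,x)$ such that $c(e)i$ is an edge of $H$, $x\in T_i\cup\{*\}$, and $T_i+e-x$ is independent. It *uses* the edge $c(e)i$, *inserts* $e$ and *ejects* $x$. A *route* is a nonempty sequence of moves
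$$(e_0,i_1,e_1),\ (e_1,i_2,e_2),\ \dots,\ (e_{k-1},i_k,e_k)$$
that use distinct edges of $H$. Only $e_k$ can be $*$. We say that each end of a route *lowers* or *raises* one vertex of $H$, as follows.

- The start lowers the colour $c(e_0)$ if $e_0$ is unused. It raises the column $i$ if $e_0\in T_i$.
- The finish lowers the column $i_k$ if $e_k=*$. Otherwise it raises the colour $c(e_k)$.

**Lemma 2.** *If one end of a route lowers $v$, then the other end raises a vertex $w$ with $d(w)\ge d(v)-1$.*

*Proof.* Since $e_0$ is unused or $e_k=*$, we have $e_0\ne e_k$. Pass to a shortest route with the same $e_0$, $i_k$ and $e_k$. Then $e_0,\dots,e_k$ are distinct, as otherwise we could delete the moves between two occurrences of an element. Moreover,
$$T_i+e_{a-1}-e_b\ \text{ is dependent whenever } a<b \text{ and } i_a=i_b=i. \tag{1}$$
Otherwise we could replace moves $a,\dots,b$ by the single move $(e_{a-1},i,e_b)$, which uses the same edge as move $a$.

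Carry out the moves in the order $a=k,\dots,1$, replacing $e_a$ by $e_{a-1}$ in column $i_a$. Then delete $e_0$ from its original set, if it had one. The resulting sets are disjoint. They are rainbow because the moves use distinct edges of $H$.

To see that they stay independent, consider move $a$. Put $i=i_a$, and let $T$ be the current independent set in column $i$. If $T=T_i$, then $T+e_{a-1}-e_a$ is independent by the definition of a move. Otherwise, (1) shows that $T_i+e_{a-1}$ is dependent and that its unique circuit avoids every element ejected from $T_i$ so far. This circuit is therefore also the unique circuit of $T+e_{a-1}$. It contains $e_a$ by the definition of a move, so $T+e_{a-1}-e_a$ is independent.

We have obtained a new packing. Its degrees are the old ones, with $1$ subtracted at each lowered vertex and $1$ added at each raised vertex. By minimality, the two ends cannot both lower, so the other end raises some $w$. If $w=v$ we are done. If not, minimality gives
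$$(d(v)-1)^2+(d(w)+1)^2\ge d(v)^2+d(w)^2,$$
that is, $d(w)\ge d(v)-1$. ∎

### Step 2. Counting routes

Label the edges of $H$ with $1,\dots,\Delta$ by Fact A. For each edge $ci$, apply Fact B to $B_c$ and $T_i$. *Select* the $n$ moves $(e,i,\varphi(e))$ with $e\in B_c$, and give them the label of $ci$. For every element $x$ and integer $t$:

- exactly one selected move with label $t$ inserts $x$ if $t$ occurs at the colour $c(x)$, and none does otherwise;
- exactly one selected move with label $t$ ejects $x$ if $x$ lies in some $T_i$ and $t$ occurs at the column $i$, and none does otherwise.

Whenever an element is ejected by a selected move with label $t$ and inserted by one with label $t+1$, link the first move to the second. Each move has at most one successor and at most one predecessor. So the links partition the selected moves into maximal sequences, which we call *chains*. Labels increase along a chain, so its moves use distinct edges. Hence **every chain is a route**.

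For every vertex $v$ of $H$ we have the following two counts.

**(i) Exactly $d(v)^2$ chains lower $v$.**

A colour $c$ has $d(c)$ unused elements. Each is inserted by $d(c)$ selected moves, and each such move starts a chain. A column $i$ lies on $d(i)$ edges. Each is used by $n-|T_i|=d(i)$ selected moves that eject $*$, and each such move finishes a chain.

**(ii) At most $n(\Delta+1-d(v))$ chains raise $v$.**

A chain raising a colour $c$ is determined by the element $x\in B_c$ that it ejects last and by its last label $t$. Since the chain stops, $t+1$ is one of the $\Delta+1-d(c)$ numbers in $\{1,\dots,\Delta+1\}$ that do not occur at $c$.

Likewise, a chain raising a column $i$ is determined by the element $x\in T_i$ that it inserts first and by its first label $t$. Here $t-1$ is one of the $\Delta+1-d(i)$ numbers in $\{0,\dots,\Delta\}$ that do not occur at $i$. In both cases there are at most $n$ choices for $x$.

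### Step 3. Comparing the counts

Let $V_j$ be the set of vertices of degree at least $\Delta-j$. By Lemma 2, a chain that lowers a vertex of $V_j$ at one end raises a vertex of $V_{j+1}$ at the other. So (i) and (ii) give
$$(\Delta-j)^2\,|V_j|\ \le\ n(j+2)\,|V_{j+1}|\qquad(0\le j\le\Delta). \tag{2}$$
Since $1\le|V_j|\le 2n$ for all $j\ge0$, there is an integer $j$ with $0\le j\le\log(2n)$ and $|V_{j+1}|\le2|V_j|$. For this $j$, either $\Delta<j$, or (2) gives $(\Delta-j)^2\le2n(j+2)$. In both cases
$$\Delta\ \le\ \sqrt{2n(j+2)}+j\ \le\ \sqrt{2n\log(8n)}+\log(2n).$$
This proves Theorem 1. ∎

## 4. A by-product: covering

The same set-up gives a short proof of the covering theorem of [8], with a smaller error term than that of [1].

**Theorem 3.** *For large $n$, the set $B_1\cup\dots\cup B_n$ can be partitioned into at most $n+m$ rainbow independent sets, where $m=\lceil10(n^2\log n)^{1/3}\rceil$.*

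*Proof.* Use packings with $n+m\le2n$ columns, and again minimise $\sum_v d(v)^2$. Now $d(c)$ is $m$ plus the number of unused elements of $B_c$. Lemma 2 holds with the same proof, as do (i) and (ii) for columns $v$. Suppose that some element is unused, so that $m<\Delta\le2n$.

Let $D\ge1$ be the largest degree of a column. By Lemma 2, a chain that lowers a column also raises a column. Step 3, applied to the sets of columns of degree at least $D-j$, therefore gives
$$D\le \sqrt{2n(\Delta-D+j+2)}+j\quad\text{for some }j\le\log(2n).$$
If $\Delta-D<\Delta^2/(10n)$, then the left side exceeds $4\Delta/5$, while the right side is at most $(1/\sqrt5+o(1))\Delta$. This is impossible for large $n$. Hence
$$\Delta-D\ge2L,\qquad\text{where }L=\lfloor\Delta^2/(20n)\rfloor\ge1.$$
In particular, some colour has degree $\Delta>m$, and so has an unused element $e_0$. By Lemma 2, every route from $e_0$ finishes by ejecting an element (not $*$) whose colour has degree at least $\Delta-1$.

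We now relabel the edges. Split each vertex of $H$ into vertices of degree $L$ and at most one of smaller degree, and apply Fact A with the labels $1,\dots,L$. Put $q=\lceil D/L\rceil$, so that $(q+1)L\le D+2L-1\le\Delta-1$. In $H$, each label occurs at most $q$ times at each column, and at least $q+1$ times at each colour of degree at least $\Delta-1$. Give each selected move the new label of its edge.

Let $R_0=\{e_0\}$. For $1\le t\le L$, consider the selected moves with label $t$ that insert an element of $R_{t-1}$, and let $R_t$ be the set of elements they eject. Each of these moves finishes a route from $e_0$. So none of them ejects $*$, and all colours in $R_t$ have degree at least $\Delta-1$.

There are thus at least $(q+1)|R_{t-1}|$ such moves, and each element is ejected by at most $q$ of them. Therefore
$$n^2\ \ge\ |R_L|\ \ge\ (1+1/q)^L\ \ge\ 2^{L/q}\ \ge\ 2^{L^2/\Delta}.$$
But $L^2/\Delta=(1-o(1))\Delta^3/(400n^2)\ge(2.5-o(1))\log n$, a contradiction. ∎

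## References

[1] S. Arndt, B. Moseley, K. Pruhs, C. Swamy and M. Zlatin, *Approximation algorithms for matroid-intersection coloring with applications to Rota's basis conjecture*, arXiv:2604.03735 (2026).

[2] R. A. Brualdi, *Comments on bases in dependence structures*, Bull. Austral. Math. Soc. 1 (1969), 161–167.

[3] M. Bucić, M. Kwan, A. Pokrovskiy and B. Sudakov, *Halfway to Rota's basis conjecture*, Int. Math. Res. Not. (2020); arXiv:1810.07462.

[4] C. Chekuri, J. Vondrák and R. Zenklusen, *Multi-budgeted matchings and matroid intersection via dependent rounding*, Proc. SODA 2011.

[5] J. Edmonds, *Minimum partition of a matroid into independent subsets*, J. Res. Nat. Bur. Standards 69B (1965), 67–72.

[6] R. Huang and G.-C. Rota, *On the relations of various conjectures on Latin squares and straightening coefficients*, Discrete Math. 128 (1994), 225–236.

[7] D. Kőnig, *Über Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre*, Math. Ann. 77 (1916), 453–465.

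[8] R. Montgomery and L. Sauermann, *Asymptotically-tight packing and covering with transversal bases in Rota's basis conjecture*, arXiv:2508.05601 (2025).

[9] A. Pokrovskiy, *Rota's Basis Conjecture holds asymptotically*, arXiv:2008.06045 (2020).
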